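# A one-page proof of the Betz–Le Roux theorem on effective metastable chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz and Le Roux showed that a perturbed finite Markov chain can be reduced to one state per essential class of the limit chain, with asymptotically correct escape probabilities and stationary weights. We give a short proof under exactly their hypotheses. The stationary measure and the rows of a killed Green function satisfy the same linear inequality on each class, and this inequality alone determines their asymptotic shape. The argument also gives an explicit relative error bound that does not involve the number of states. We add short proofs of the other four theorems of their paper, including the passage to longer time scales.

## 1. The theorem

A *perturbed chain* is a family of stochastic matrices $P_\varepsilon=(p_\varepsilon(x,y))$ on a finite set $S$, irreducible for $\varepsilon>0$, with $P_\varepsilon\to P_0$ as $\varepsilon\to0$. We drop the index $\varepsilon$ when it is positive. We write $X$ for the chain and $\mu$ for its stationary distribution. Limits are taken as $\varepsilon\to0$, and $a\simeq b$ means $a=(1+o(1))b$. For nonnegative quantities, $\simeq$ is preserved by finite sums, products and quotients.

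Let $E_1,\dots,E_n$ be the essential (closed communicating) classes of $P_0$, called simply *classes* below. Let $F$ be the set of transient states of $P_0$. On each class, $\nu$ denotes the stationary distribution of $P_0$ restricted to that class. Thus $\nu$ is positive there, does not depend on $\varepsilon$, and has $\nu(E_i)=1$.

Put $\tau_B=\inf\{t\ge0:X_t\in B\}$ and $\tau_B^+=\inf\{t\ge1:X_t\in B\}$. For $x\notin B$, the *escape probability* is
$$e(x,B)=\mathbb P^x(\tau_B^+<\tau_x^+).$$

Choose any representatives $x_i\in E_i$, and let $S_0=\{x_1,\dots,x_n\}$. The *effective chain* of [1] is the chain on $S_0$ with matrix
$$\hat P=I+D(T-I),\qquad T(x_i,x_j)=\mathbb P^{x_i}(X_{\tau^+_{S_0}}=x_j),\qquad D=\operatorname{diag}(\nu(x_i)).$$
Write $\hat e$ and $\hat\mu$ for its escape probabilities and stationary distribution. For $i\ne j$ define, without reference to the representatives,
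$$\hat q(E_i,E_j)=\sum_{x\in E_i}\nu(x)^2\,e(x,E_j).$$

The main theorem of [1] is its Theorem 4.3, which we state together with its Proposition 4.1. Numbering follows the arXiv version.

**Theorem 1 (Betz–Le Roux).** *For every perturbed chain and every choice of representatives:*

(a) $\hat e(x_i,x_j)\simeq\hat q(E_i,E_j)$ *for $i\neq j$, and both sides tend to $0$.*

(b) $\hat\mu(x_i)\simeq\mu(E_i)$ *for all $i$.*

(c) $\mu(E_i)\,\hat q(E_i,E_j)\simeq\mu(E_j)\,\hat q(E_j,E_i)$ *for $i\ne j$.*

The chain need not be reversible, and nothing is assumed about the relative sizes of the small transition probabilities. The weights $\mu(E_i)$ may tend to zero or fail to converge.

## 2. Earlier proofs and what is new

The proof of Theorem 4.3 in [1] depends on eight preliminary statements (2.1, 2.2, 2.4, 3.1–3.3, 4.1 and 4.2). They include a commute-time identity, a path decomposition of hitting distributions, and a continuity lemma for hitting probabilities proved by truncation and geometric tail bounds. I know of no simpler proof in the literature of the theorem at this generality. The closest related results are the following.

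- Beltrán and Landim [3, §3] prove an analogue of Lemma 3 below for general sequences of chains, under a hypothesis on capacities. Their proof uses the adjoint process and the asymptotic exponential law of exit times.
- Landim and Xu [4] prove convergence of the reduced process on every time scale. They assume that products of rates are asymptotically comparable, and use cycle decompositions, a sector condition and capacities.
- Betz and Le Roux [2] give a related reduction, accurate up to constant factors.
- Alberici, Gabrielli and Pallotta [5] obtain the limiting stationary distribution recursively, also under comparability assumptions. They use the Markov chain tree theorem and a factorization of the dominant arborescences.

**What is new.** The main contribution is the proof of Theorem 1 in Section 3. The argument of [1] first estimates hitting probabilities and then deduces the shape of $\mu$ on a class. We reverse the order. A three-line lemma gives the shape of *every* subinvariant measure on a class. Applied to a Green function, it gives all the hitting estimates as well. No commute times, path sums, tail bounds, variational principles or spanning trees are needed.

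There are two by-products. Theorem 5 is a non-asymptotic form of Theorem 1. In Section 6, the theorem behind the algorithms of [1] is deduced directly from the same lemma, without the chain-comparison theorem used in [1].

**What is borrowed.** Controlling a block of a stationary vector from the corresponding submatrix is an idea found in Courtois and Semal [6]. Inequality (4) is the argument of [1, Lemma 4.2]. The facts about traces are standard and also appear in [2]. Further credits are given where they apply.

We assume only textbook facts about finite chains [10]:

- the strong Markov property;
- uniqueness of the stationary distribution, and the ergodic theorem, for irreducible chains;
- the vanishing of stationary distributions on transient states;
- in Section 5 only, Kac's formula for the mean return time.

## 3. Proof of Theorem 1

Let $E$ be a class. Call a nonzero vector $m:E\to[0,\infty)$, which may depend on $\varepsilon$, *subinvariant* if
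$$m(y)\ge\sum_{x\in E}m(x)p(x,y)\qquad(y\in E).$$

**Lemma 2.** *If $m$ is subinvariant, then $m(y)/m(E)\to\nu(y)$ for all $y\in E$.*

*Proof.* Any limit point $\pi$ of the probability vectors $m/m(E)$ satisfies $\pi\ge\pi P_0$ on $E$. Both sides have mass one, because $E$ is closed for $P_0$. Hence $\pi=\pi P_0$, and so $\pi=\nu$. ∎

**Lemma 3.** *Let $B$ be nonempty and disjoint from $E$. For $x,y\in E$ put*
$$h(x,y)=\mathbb P^x(\tau_y<\tau_B),\qquad a(x)=\nu(x)\,e(x,B).$$
*Then $h(x,y)\to1$, $a(x)\simeq a(y)$ and $a(x)\to0$.*

*Proof.* Let $G_B(x,y)$ be the expected number of visits to $y$ before $\tau_B$, starting from $x$. Once $y$ is reached the number of visits is geometric, so $G_B(x,y)=h(x,y)/e(y,B)$. Counting only those visits to $y$ that directly follow a visit to $E$ shows that $G_B(x,\cdot)$ is subinvariant on $E$. By Lemma 2,
$$h(x,y)\,\frac{a(x)}{a(y)}=\frac{G_B(x,y)/\nu(y)}{G_B(x,x)/\nu(x)}\longrightarrow1. \tag{1}$$
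Multiplying (1) by its version with $x$ and $y$ exchanged gives $h(x,y)h(y,x)\to1$. Since $h\le1$, we get $h(x,y)\to1$, and then (1) gives $a(x)\simeq a(y)$. Finally, $1-e(x,B)\ge\sum_{y\in E}p(x,y)h(y,x)\to1$. ∎

**Two exact identities.** The *trace* of $X$ on a nonempty set $R$ is $X$ watched only while it is in $R$. It is an irreducible Markov chain. Its stationary distribution is proportional to $\mu|_R$, since stationary weights are long-run visit frequencies. The matrix $T$ is that of the trace on $S_0$. As $\hat P-I=D(T-I)$, it follows that
$$\hat\mu(x_i)=\frac{\mu(x_i)/\nu(x_i)}{\sum_k\mu(x_k)/\nu(x_k)}. \tag{2}$$

At $x_k$, the effective chain makes a step of the trace with probability $\nu(x_k)$ and otherwise idles. It escapes from $x_i$ to $x_j$ exactly when its first step is not idle and the trace reaches $x_j$ before returning to $x_i$. Hence
$$\hat e(x_i,x_j)=\nu(x_i)\,e(x_i,x_j). \tag{3}$$

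**Proof of (a).** To reach $x_j$, the chain must enter $E_j$. The strong Markov property at that time gives
$$e(x_i,E_j)\ \ge\ e(x_i,x_j)\ \ge\ e(x_i,E_j)\min_{y\in E_j}\mathbb P^y(\tau_{x_j}<\tau_{x_i}). \tag{4}$$
The minimum tends to $1$, by Lemma 3 with $E=E_j$ and $B=\{x_i\}$. Now use Lemma 3 with $E=E_i$ and $B=E_j$, followed by (4) and (3):
$$\hat q(E_i,E_j)=\sum_{x\in E_i}\nu(x)a(x)\simeq a(x_i)\simeq\nu(x_i)e(x_i,x_j)=\hat e(x_i,x_j).$$
These quantities tend to $0$ because $a(x_i)$ does.

**Proof of (b).** The restriction of $\mu$ to $E_k$ is subinvariant, so Lemma 2 gives
$$\mu(x)/\nu(x)\simeq\mu(E_k)\qquad(x\in E_k). \tag{5}$$
Every limit point of $\mu$ is stationary for $P_0$ and so vanishes on $F$. Thus $\sum_k\mu(E_k)\to1$. Substituting (5) into (2) proves (b).

**Proof of (c).** By (a), (3) and (5), $\mu(E_i)\hat q(E_i,E_j)\simeq\mu(x_i)e(x_i,x_j)$. The right side is symmetric in $i$ and $j$: this is the stationarity equation of the two-state trace on $\{x_i,x_j\}$. ∎

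The proof of Theorem 1 is complete.

## 4. Longer time scales

To iterate the reduction when $n\ge2$, Betz and Le Roux speed up time:
$$\check P=I+\frac{\hat P-I}{s},\qquad s=\sum_{k\ne l}\hat p(x_k,x_l).$$
Convergence of $\check P$ needs a hypothesis. As in [1], a perturbed chain is *regular* if:

- each entry is either identically zero or positive for all $\varepsilon>0$; and
- the ratio of any two finite products of nonzero entries has a limit in $[0,\infty]$.

**Theorem 4 ([1, Theorem 4.4]).** *If $P$ is regular, then $\hat P$ is a regular perturbed chain. If also $n\ge2$, then so is $\check P$, and its limit $\check P_0$ has fewer than $n$ classes.*

We use the subtraction-free state elimination of Grassmann, Taksar and Heyman [8], which Landim and Xu [4, §3] use for the same purpose.

*Proof.* Let $\mathcal K$ consist of the zero function and all positive functions of $\varepsilon$ that are $\simeq cM$, where $c>0$ is constant and $M$ is a product of integer powers of nonzero entries of $P$. By regularity, every member of $\mathcal K$ has a limit in $[0,\infty]$.

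Clearly $\mathcal K$ is closed under products and under division by nonzero members. It is also closed under sums: order two nonzero members $f,g$ so that $g/f\to\lambda<\infty$, and note that $f+g\simeq(1+\lambda)f$. Any family of irreducible stochastic matrices with entries in $\mathcal K$ converges and is regular.

Summing a geometric series shows that the trace on $S\setminus\{z\}$ has entries
$$p(x,y)+\frac{p(x,z)\,p(z,y)}{\sum_{w\ne z}p(z,w)}. \tag{6}$$
Removing the states outside $S_0$ one at a time, we find that $T$ has entries in $\mathcal K$. Hence so does $\hat P=DT+(I-D)$. So does $\check P$, whose off-diagonal entries are $\hat p(x_i,x_j)/s$ and whose $i$-th diagonal entry is $\sum_{k\ne i}\sum_{l\ne k}\hat p(x_k,x_l)/s$.

The off-diagonal entries of $\check P_0$ sum to one. Thus $\check P_0$ is not the identity, which is the only chain on $n$ states with $n$ classes. ∎

The chain $\check P$ has stationary distribution $\hat\mu$, and $\mu(x)\simeq\nu(x)\hat\mu(x_i)$ for $x\in E_i$. We may therefore repeat the reduction with $\check P$ in place of $P$. After at most $n-1$ rounds only one class remains. This is the multi-scale description of [1].

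## 5. An explicit error bound

Now let $P$ be a single irreducible stochastic matrix, and let $P_0$ be any stochastic matrix on the same finite set. Keep the definitions of Section 1, and put
$$\delta=\max_x\sum_y\bigl(p_0(x,y)-p(x,y)\bigr)^+ .$$
This is the largest total variation distance between corresponding rows. Let $H$ be the largest of the following mean hitting times for the *unperturbed* chain: $\mathbb E_0^x\tau_y$ with $x,y$ in the same class, and $\mathbb E_0^x\tau_{S\setminus F}$ with $x\in F$.

**Theorem 5.** *Suppose $\eta=\delta H<1$, and put $\rho=(1+\eta)/(1-\eta)$. In parts (a) and (b) of Theorem 1, the ratio of the two sides lies in $[\rho^{-3},\rho^3]$. In part (c) it lies in $[\rho^{-5},\rho^5]$.*

In particular, the three equivalences remain true when $S$ and $P_0$ vary, provided $\delta H\to0$. To quantify Lemma 2 we use mean first passage times, as Cho and Meyer [7] do for stationary distributions.

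*Proof.* Let $m$ be subinvariant on a class $E$, with $m(E)=1$. Fix $y\in E$ and put $u(x)=\mathbb E_0^x\tau_y$ on $E$. First-step analysis and Kac's formula $\mathbb E_0^y\tau_y^+=1/\nu(y)$ give $(P_0-I)u=\mathbf 1_y/\nu(y)-1$ on $E$. Therefore
$$\frac{m(y)}{\nu(y)}-1=\sum_{z\in E}\sigma(z)u(z),\qquad \sigma=mP_0-m.$$
The signed measure $\sigma$ has mass zero, and $\sigma\le m(P_0-P)$ on $E$. Its positive and negative parts thus each have mass at most $\delta$. Since $0\le u\le H$,
$$\left|\frac{m(y)}{\nu(y)}-1\right|\le\eta. \tag{7}$$
Similarly, $v(x)=\mathbb E_0^x\tau_{S\setminus F}$ solves $(I-P_0)v=\mathbf 1_F$, so $\mu(F)=\mu(P-P_0)v\le\eta$.

Now follow Section 3 with (7) in place of Lemma 2. The quantity in (1) lies in $[\rho^{-1},\rho]$. Using $h\le1$ and exchanging $x$ and $y$, we get
$$\rho^{-1}\le a(x)/a(y)\le\rho,\qquad h(x,y)\ge\rho^{-2}.$$

In (a), this gives $\hat q(E_i,E_j)/a(x_i)\in[\rho^{-1},\rho]$ and $\hat e(x_i,x_j)/a(x_i)\in[\rho^{-2},1]$. Hence $\hat q(E_i,E_j)/\hat e(x_i,x_j)\in[\rho^{-1},\rho^3]$.

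In (b), the numerator of (2) lies between $(1-\eta)\mu(E_i)$ and $(1+\eta)\mu(E_i)$. The denominator lies between $(1-\eta)^2$ and $1+\eta$. Hence $\hat\mu(x_i)/\mu(E_i)\in[\rho^{-1},\rho^2]$.

In (c), divide each side by the symmetric quantity $\mu(x_i)e(x_i,x_j)$. Both quotients lie between $\rho^{-1}/(1+\eta)$ and $\rho^3/(1-\eta)$, so they differ by a factor of at most $\rho^5$. ∎

An error of order $\delta H$ can occur. Let $H\ge2$ and $0<t\le\delta<1/H$. On $\{1,2,3\}$, take the nonzero off-diagonal entries to be
$$p_0(1,2)=p_0(2,1)=p(1,2)=\tfrac1H,\quad p(2,1)=\tfrac1H+\delta,\quad p(1,3)=\delta,\quad p(3,1)=t.$$
Then $\mu(2)=\mu(1)/(1+\eta)$, and $\mu(3)\to1$ as $t\to0$. With representatives $1$ and $3$, formula (2) gives $\hat\mu(1)/\mu(\{1,2\})\to1+\eta/(2+\eta)$ as $t\to0$.

## 6. The remaining theorems of Betz and Le Roux

The other three theorems of [1] support its algorithms. None is needed above. We return to a family $P\to P_0$, which in this section need not be irreducible unless it is called regular.

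Fix a class $E\ne S$ and put
$$\phi(z)=\sum_{y\in E}\nu(y)p(y,z)\quad(z\notin E),\qquad Z=\sum_{z\notin E}\phi(z).$$
In Theorems 6 and 7 we assume $Z>0$, as their statements require. This is automatic for irreducible $P$. For small $\varepsilon$ the states of $E$ communicate inside $E$. Note also that Lemma 2 does not use irreducibility of $P$.

**Theorem 6 (exit law; [1, Theorem 3.5]).** *Let $B=S\setminus E$, $x\in E$ and $z\in B$. Then*
$$\mathbb P^x(X_{\tau_B}=z)\simeq\frac{\phi(z)}{Z},\qquad \mathbb P^x(\tau_B<\tau_x^+,\,X_{\tau_B}=z)\simeq\frac{\phi(z)}{\nu(x)}.$$

*Proof.* Since $Z>0$, the Green function $G_B$ is finite for small $\varepsilon$. By Lemma 2,
$$\mathbb P^x(X_{\tau_B}=z)=\sum_{y\in E}G_B(x,y)p(y,z)\simeq\frac{G_B(x,x)}{\nu(x)}\,\phi(z).$$
Summing over $z$ gives $G_B(x,x)/\nu(x)\simeq1/Z$, and the first formula follows. Decomposing at the last visit to $x$ before $\tau_B$, the left side also equals $G_B(x,x)\,\mathbb P^x(\tau_B<\tau_x^+,X_{\tau_B}=z)$. This gives the second formula. ∎

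The *lifted chain* $\tilde P$ replaces $E$ by a single state $*$. For $z,w\notin E$,
$$\tilde p(z,w)=p(z,w),\quad \tilde p(z,*)=\sum_{y\in E}p(z,y),\quad \tilde p(*,z)=\frac{\phi(z)}Z,\quad \tilde p(*,*)=0.$$

**Theorem 7 (lifting a trap; [1, Theorem 5.2]).** *Let $A,B\subset S\setminus E$. Put $\psi(x)=\mathbb P^x(\tau_B<\tau_A)$, and define $\tilde\psi$ likewise for $\tilde P$. Then $\psi(x)\simeq\tilde\psi(*)$ for $x\in E$, and $\psi(z)\simeq\tilde\psi(z)$ for $z\notin E$.*

*If $P$ is regular, so is $\tilde P$. In that case, either $*$ is transient for $\tilde P_0$, or its class contains a state of $F$ and $\tilde P_0$ has fewer transient states than $P_0$.*

*Proof.* Put $C=A\cup B$. For $z\notin E$ let
$$f(z)=\mathbb P^z(\tau_B<\tau_{A\cup E}),\qquad g(z)=1-\mathbb P^z(\tau_E<\tau_C).$$
These are the same for both chains, with $*$ in place of $E$.

For those $\varepsilon$ with $\sum_z\phi(z)g(z)=0$, the set $C$ cannot be reached from $E$ or from $*$. Then $\psi(x)=\tilde\psi(*)=0$ for $x\in E$. For all other small $\varepsilon$, the Green function $G_C$ is finite on $E\times E$. Decomposing at the last visit to $E$ before $\tau_C$ gives, for $x\in E$,
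$$\psi(x)=\sum_{y\in E,\,z\notin E}G_C(x,y)p(y,z)f(z),\qquad 1=\sum_{y\in E,\,z\notin E}G_C(x,y)p(y,z)g(z).$$
Divide these equations and apply Lemma 2 to $G_C(x,\cdot)$:
$$\psi(x)\simeq\frac{\sum_z\phi(z)f(z)}{\sum_z\phi(z)g(z)}=\tilde\psi(*).$$
The last equality is the same decomposition for the lifted chain. For $z\notin E$ it follows that
$$\psi(z)=f(z)+\sum_{x\in E}\mathbb P^z(\tau_E<\tau_C,\,X_{\tau_E}=x)\,\psi(x)\simeq f(z)+(1-g(z))\tilde\psi(*)=\tilde\psi(z).$$

If $P$ is regular, then $\tilde P$ is irreducible with entries in $\mathcal K$, so it converges and is regular. The classes other than $E$ remain classes of $\tilde P_0$. If $*$ is essential, its class contains another state, because $\tilde p_0(*,*)=0$. That state must lie in $F$, and the transient states of $\tilde P_0$ then form a proper subset of $F$. ∎

The last theorem can also be read off from the Freidlin–Wentzell graph formulas [9, Ch. 6, §3]. Formula (6) gives a direct proof.

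**Theorem 8 (comparison; [1, Theorem 3.4]).** *If two families of stochastic matrices on $S$ satisfy $p(x,y)\simeq p'(x,y)$ for all $x,y$, then $\mathbb P^x(\tau_B<\tau_A)\simeq\mathbb P'^{\,x}(\tau_B<\tau_A)$ for all $x,A,B$.*

*Proof.* For small $\varepsilon$ the two matrices have the same pattern of zeros. There are finitely many patterns, so we may fix one. Let $C$ consist of $A\cup B$ and all states from which $A\cup B$ cannot be reached. Then $C$ is hit almost surely, and the probability in question is $\mathbb P^x(X_{\tau_C}\in B\setminus A)$.

The case $x\in C$ is trivial. Otherwise this probability equals $t(x,B\setminus A)/t(x,C)$, where $t$ is the matrix of the trace on $C\cup\{x\}$. We obtain $t$ by repeated use of (6), with positive denominators because $C$ can be reached from every state. Only sums, products and quotients occur, and these preserve $\simeq$. ∎
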